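\documentclass[12pt]{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\es}{\varnothing}
\newcommand{\pso}{\mathrm{P}_{\mathrm{SO}}^{n}}
\newcommand{\pio}{\mathrm{P}_{\mathrm{IO}}^{n}}
\newcommand{\ppo}{\mathrm{P}_{\mathrm{PO}}^{n}}
\newcommand{\Type}[1]{\smallskip\noindent\texttt{Type~#1\,:}}
\newcommand{\Cond}[1]{\medskip\noindent\textbf{Condition~C#1}:}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\theoremstyle{definition}
\newtheorem{exam}{Example}

\begin{document}

\begin{center}
\textbf{Primary Facets of the Semiorder Polytope: A Short Proof}

\vskip3mm

Claude. Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small
The choice probabilities allowed by a mixture model on semiorders form a convex
polytope, the semiorder polytope. A linear inequality is called primary when all
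of its coefficients lie in $\{-1,0,1\}$. Doignon and Rexhep determined which
primary inequalities define facets of this polytope. Their answer involves four
combinatorial conditions, a minimality requirement and one exception on six
elements, and their proof rests on a long case analysis. We give a short,
self-contained proof of the full theorem. Two of the conditions merge into a
single statement about paths, and the exception emerges from the distinction
between a path and a cycle. No lifting lemma, previously known facet or separate
verification of small instances is needed. The classifications for interval
orders and partial orders are obtained on the way.
\end{quotation}

\noindent\textbf{Keywords:} semiorder polytope, \quad primary inequality, \quad
facet, \quad shortest path.

\noindent\textbf{MSC Classification:} 06A07, \quad 52B12.

\section{Introduction}

Suppose that a person who compares two alternatives does so by consulting an
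order relation drawn at random from a fixed family. The resulting choice
probabilities then lie in the convex hull of the characteristic vectors of the
family. This observation goes back to \cite{BM} for linear orders; for
semiorders and interval orders, see \cite{RD}. The facets of the convex hull are
the irredundant linear constraints that the model places on the probabilities.

Complete lists of facets are available only for a handful of alternatives. One
may work instead with extended formulations \citep{DDFGR}, or look for large
families of facets, as do \cite{MS} for interval orders, \cite{Mu} and \cite{Fi}
for partial orders, and \cite{EY} for weak orders. \cite{DR} restrict the
coefficients. They call an inequality \textsl{primary} if its coefficients and
its right-hand side belong to $\{-1,0,1\}$, and they classify the primary
facet-defining inequalities for partial orders, interval orders and semiorders.

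The semiorder case, their Theorem~12, is by far the hardest.\footnote{Statement
numbers of \cite{DR} refer to the arXiv version.} It says that a valid primary
inequality with terms of both signs defines a facet exactly when none of its
negative terms can be dropped, with one exception up to relabelling. The
original proof, the only one we know of, tries to attach to each pair of
alternatives a semiorder on the face, so as to obtain a triangular matrix. The
construction fails for certain pairs, which we call \textsl{blocked}. When a
blocked pair exists, Doignon and Rexhep determine the whole inequality. To do so
they test five configurations, some with subcases, against the validity
conditions, one of which has six clauses. Besides the exception, two
inequalities survive. For these, families of $20$ and $30$ affinely independent
vertices are left to the reader, and a Lifting Lemma extends the conclusion to
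more alternatives. Inequalities with two positive terms are referred to a
theorem of Suck.

Our proof keeps the triangular scheme and simplifies the rest in three ways.
First, the two intricate validity conditions both say that a path has a
\textsl{bypass}, and one distance formula gives the required semiorder when it
has none (Section~\ref{sec_valid}). Second, a path that makes a negative term
indispensable is very constrained (Lemma~\ref{lem_witness}). The analysis of a
blocked pair then comes down to one paragraph for a path and one for a cycle
(Lemma~\ref{lem_blocked}). Third, outside the exception, one explicit semiorder
completes the triangular matrix at a blocked pair. It replaces the two families
of vertices, the Lifting Lemma and Suck's theorem.

The theorems below, their conditions and the exceptional inequality all appear
in \cite{DR}. So do the semiorders of \texttt{Types~1--4} and the use of
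minimality in \texttt{Type~6}. Our Lemma~\ref{lem_heavy} is a variant of their
Lemma~2, with a different proof. Our Lemmas~\ref{lem_witness} and
\ref{lem_blocked} build on their Lemma~3 and on rerouting arguments that they
use in particular cases of their Lemma~4. Representing semiorders by
shortest-path potentials is a standard technique \citep{Pi,Is,BIT}.

Sections~\ref{sec_back} and \ref{sec_general} contain the material common to the
three polytopes. Section~\ref{sec_io}, which is not used afterwards, treats
interval orders and partial orders. The main result is Theorem~\ref{theo_main}
in Section~\ref{sec_facets}.

\section{Background: Three Order Polytopes}
\label{sec_back}

Fix $n\geqslant2$. The members of $[n]=\{1,\dots,n\}$ are \textsl{elements}. A
\textsl{pair} is an ordered pair of distinct elements, and $A_n$ is the set of
all pairs. Two pairs are \textsl{disjoint} if they share no element. A
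\textsl{path} of length $m$ is a sequence $(a_0,\dots,a_m)$ of distinct
elements; we identify it with the set of its $m$ pairs $(a_{r-1},a_r)$.

A \textsl{partial order} is a transitive relation contained in $A_n$. An
\textsl{interval order} is a relation $\{(i,j): g(i)<f(j)\}$, where
$f,g\colon[n]\to\R$ and $f\leqslant g$. Taking $g=f+1$ gives the
\textsl{semiorders}
\[
S_f=\{(i,j) : f(j)-f(i)>1\}.
\]
The empty relation is a semiorder. With distinct letters standing for distinct
elements, so are
\begin{equation}\label{eq_small}
\{(i,l)\},\quad \{(i,l),(i,j)\},\quad \{(i,l),(k,l)\},\quad
\{(i,l),(i,j),(k,l)\}.
\end{equation}
Indeed, give $i,k,j,l$, when they occur, the values $-1,-\frac12,\frac12,1$, and
give all other elements the value $0$. The \textsl{chain}
$\{(i,j),(j,k),(i,k)\}$ on $i,j,k$ is an interval order: represent $i,j,k$ by
three points and every other element by an interval covering them.

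The convex hulls in $\R^{A_n}$ of the characteristic vectors of the semiorders,
interval orders and partial orders are denoted by
$\pso\subseteq\pio\subseteq\ppo$. They contain the origin and the unit vectors,
so they are full-dimensional. An inequality is \textsl{valid} for a polytope if
it holds at all of its points. It \textsl{defines a facet} if, in addition, the
points of the polytope giving equality form a set of codimension one.

Reversing all pairs preserves each of the three families of orders. The word
``dually'' always refers to this symmetry.

\section{General Facts on Primary Inequalities}
\label{sec_general}

In this section we fix one of the three polytopes, and ``order'' means an order
of the corresponding family. Evaluation at the origin and the unit vectors shows
that a valid primary inequality either has right-hand side $1$, or has
right-hand side $0$ and no positive coefficient. Among the latter, exactly the
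inequalities $-x_c\leqslant0$, for $c\in A_n$, define facets. It remains to
study
\begin{equation}\label{eq_main}
\sum_{a\in A}x_a-\sum_{b\in B}x_b\leqslant1,
\end{equation}
where $A$ and $B$ are disjoint subsets of $A_n$.

The \textsl{weight} of an order $S$ is $|S\cap A|-|S\cap B|$, and $S$ is
\textsl{tight} if its weight is $1$. A pair is \textsl{spanned} if its unit
vector is a linear combination of characteristic vectors of tight orders.

\begin{lemm}\label{lem_span}
Let Inequality~\eqref{eq_main} be valid.
\begin{enumerate}[\quad\rm 1.]
\item It defines a facet if and only if every pair is spanned.
\item If $c$ belongs to a tight order whose other pairs are spanned, then $c$ is
spanned.
\item If it stays valid when some $x_c$ is added to its left-hand side, then it
does not define a facet.
\end{enumerate}
\end{lemm}

\begin{proof}
In a hyperplane missing the origin, affine and linear independence coincide.
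This gives the first assertion, and the second follows by subtraction. In the
third, no tight order can contain $c$, so $c$ is not spanned.
\end{proof}

In particular a facet requires $|A|\geqslant2$, because $x_{(j,i)}$ can be added
when $A\subseteq\{(i,j)\}$. The semiorders in \eqref{eq_small} show that the
next two conditions are necessary for validity. We keep the labels of \cite{DR}
for all conditions.

\Cond1 No two pairs of $A$ start at the same element, and no two end at the same
element.

\Cond2 Whenever $(i,j)$ and $(k,l)$ are disjoint pairs of $A$, the pair $(i,l)$
is in $B$.

\medskip

Assume Condition~C1, so that the components of the directed graph $([n],A)$ are
paths and cycles. If $(i,j)\in A$, we call $i$ a \textsl{tail} and $j$ a
\textsl{head}, and we write $j=i^+$ and $i=j^-$. An element is \textsl{inner} if
it is both a tail and a head. The pairs that Condition~C2 puts in $B$ are
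\textsl{forced}. Thus a forced pair goes from a tail to a head, and for a tail
$t$ and a head $h$,
\begin{equation}\label{eq_forced}
(t,h)\text{ is forced}\iff h\notin\{t,t^+,t^{++}\}
\iff t\notin\{h,h^-,h^{--}\},
\end{equation}
where undefined terms are omitted.

A \textsl{short path} is a path $P=(a_0,\dots,a_m)$ in $A$ with $m\in\{2,3\}$.
We put
\[
B_P=B\quad\text{if }m=2,\qquad
B_P=B\setminus\{(a_0,a_3)\}\quad\text{if }m=3.
\]
Note that the omitted pair $(a_0,a_3)$ is forced.

\begin{lemm}\label{lem_heavy}
Under Conditions~C1 and C2, an interval order $S$ has weight at least $2$ if and
only if, for some short path $P$, it contains $P$ and is disjoint from $B_P$.
\end{lemm}

\begin{proof}
The ``if'' part is clear. Let $S$, represented by $f$ and $g$, have weight at
least $2$. Put $m=|S\cap A|$, so that $|S\cap B|\leqslant m-2$. Let $H$ be the
set of the $m$ heads of the pairs in $S\cap A$. Among the tails of these pairs
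choose $t$ with $g(t)$ least, and choose $h\in H$ with $f(h)$ greatest.

For every $y\in H$ we have $g(t)\leqslant g(y^-)<f(y)$. So $(t,y)$ is in $S$,
and it is forced unless $y\in\{t^+,t^{++}\}$. This yields at least $m-2$ forced
pairs in $S\cap B$. Hence $S\cap B$ consists of exactly $m-2$ forced pairs, all
starting at $t$, and both $t^+$ and $t^{++}$ lie in $H$. In particular
$(t,t^+,t^{++})$ is a path in $S\cap A$. Dually, all pairs of $S\cap B$ end at
$h$, and $(h^{--},h^-,h)$ is a path in $S\cap A$.

Thus $S\cap B\subseteq\{(t,h)\}$ and $m\leqslant3$. If $m=2$, take
$P=(t,t^+,t^{++})$. If $m=3$, then $(t,h)$ is forced, so $H=\{t^+,t^{++},h\}$.
The element $h^-$ of $H$ can only be $t^{++}$, and we take
$P=(t,t^+,t^{++},h)$.
\end{proof}

A pair $(p,q)\notin B$ is \textsl{blocked} if $p$ is not a tail, $q$ is not a
head, and
\begin{equation}\label{eq_blocked}
(k,q),\,(p,l)\in B\quad\text{for every $(k,l)\in A$ disjoint from $(p,q)$.}
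\end{equation}
The only pairs of $A$ that can meet a blocked pair $(p,q)$ are $(q,q^+)$ and
$(p^-,p)$. So if $|A|\geqslant2$ and every pair of $A$ meets $(p,q)$, then
\begin{equation}\label{eq_two}
A=\{(q,k),(l,p)\}\quad\text{with }k,l\notin\{p,q\}\text{ (possibly $k=l$).}
\end{equation}

\begin{lemm}\label{lem_easy}
If Inequality~\eqref{eq_main} is valid, all pairs are spanned, except perhaps
the blocked pairs and the unforced pairs of $B$.
\end{lemm}

\begin{proof}
Any other pair $(p,q)$ is of one of the four types below. In each case we name a
tight semiorder from \eqref{eq_small} that consists of $(p,q)$ and pairs of
earlier types, so that Lemma~\ref{lem_span}.2 applies.

\Type1 $(p,q)\in A$. Take $\{(p,q)\}$.

\Type2 $(p,q)\notin A\cup B$, and $p$ is a tail or $q$ is a head. Take
$\{(p,q),(p,p^+)\}$ or $\{(p,q),(q^-,q)\}$ accordingly.

\Type3 $(p,q)$ is forced. Take $\{(p,q),(p,p^+),(q^-,q)\}$.

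\Type4 $(p,q)\notin B$, $p$ is not a tail, $q$ is not a head, and
\eqref{eq_blocked} fails at some $(k,l)$. One of $(k,q)$ and $(p,l)$, say $c$,
is then of \texttt{Type~2}. Take $\{(p,q),(k,l),c\}$.
\end{proof}

\section{The Primary Facets of the Interval Order and Partial Order Polytopes}
\label{sec_io}

The preceding lemmas already give Theorems~6 and 8 of \cite{DR}. That the
inequalities in question define facets was known earlier \citep{MS,Mu,Fi}. For
$A$ satisfying Condition~C1, let
\[
B(A)=\{(t,h) : t\text{ is a tail, $h$ is a head, }h\notin\{t,t^+\}\}.
\]

\begin{theo}\label{theo_io}
Inequality~\eqref{eq_main} defines a facet of $\pio$ if and only if
$|A|\geqslant2$, Condition~C1 holds and $B=B(A)$. It defines a facet of $\ppo$
if and only if, in addition, $A$ is a path of length $2$ or a cycle of length
$2$ or $3$.
\end{theo}

\begin{proof}
Validity for $\pio$ is equivalent to Condition~C1 together with
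$B\supseteq B(A)$. Necessity follows from \eqref{eq_small} and the chains on
$t,t^+,t^{++}$. Sufficiency follows from Lemma~\ref{lem_heavy}, since an order
containing a short path $P$ contains the pair $(a_0,a_2)$ of $B_P$. By
Lemma~\ref{lem_span}.3, a facet therefore requires $B=B(A)$ and $|A|\geqslant2$.

Conversely, assume these conditions. An unforced pair of $B$ has the form
$(t,t^{++})$, and the tight chain on $t,t^+,t^{++}$ shows that it is spanned. If
$(p,q)$ is blocked, no pair of $B$ starts at $p$, so \eqref{eq_two} holds. The
chain on $l,p,q$ is then tight, with $(l,q)$ of \texttt{Type~2}, and $(p,q)$ is
spanned. By Lemma~\ref{lem_easy} we have a facet.

Two disjoint pairs form a partial order, so validity for $\ppo$ forbids them in
$A$. With Condition~C1 and $|A|\geqslant2$, this leaves the three listed shapes.
For these, the inequality with $B=B(A)$ involves at most three elements, on
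which every partial order is an interval order. So it is valid for $\ppo$, and
it defines a facet because it does so for $\pio$. Any other $B$ giving a valid
inequality contains $B(A)$ and is excluded by Lemma~\ref{lem_span}.3.
\end{proof}

\section{Bypasses and Validity for the Semiorder Polytope}
\label{sec_valid}

Semiorders call for two further conditions.

\Cond4 For each path $(i,j,k)$ in $A$, the set $B$ contains a path of the form
$(i,k)$ or $(i,u,k)$, with $u\notin\{i,j,k\}$.

\Cond5 For each path $(i,j,k,l)$ in $A$, the set $B$ contains a path of one of
the following forms, with $u,v\notin\{i,j,k,l\}$:
\[
(i,k),\quad (j,l),\quad (i,u,k),\quad (j,u,l),\quad (i,u,l),\quad (i,u,v,l).
\]

A \textsl{bypass} of a short path $P=(a_0,\dots,a_m)$ is a path in $B_P$ from
some $a_r$ to some $a_s$, with $r<s$, that has length at most $s-r$ and no other
element on $P$. Since $A\cap B=\es$, we always have $s\geqslant r+2$. The paths
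listed in the two conditions are precisely the possible bypasses. Hence
Conditions~C4 and C5 together state that
\begin{center}
\emph{every short path has a bypass,}
\end{center}
and we use them only in this form.

\begin{theo}[\citealp{DR}, Theorem~11]\label{theo_valid}
Conditions~C1, C2, C4 and C5 are necessary and sufficient for
Inequality~\eqref{eq_main} to be valid for $\pso$.
\end{theo}

We know that Conditions~C1 and C2 are necessary. The theorem is thus immediate
from Lemma~\ref{lem_heavy} and the next lemma.

\begin{lemm}\label{lem_bypass}
A short path $P$ has no bypass if and only if some semiorder contains $P$ and is
disjoint from $B_P$.
\end{lemm}

\begin{proof}
Let $P=(a_0,\dots,a_m)$. If $S_f$ is such a semiorder, then
$f(a_s)-f(a_r)>s-r$ for $r<s$, while $f$ increases by at most $1$ along each
pair of $B_P$. So there is no bypass.

Conversely, suppose there is none. Let $d(u,v)$ be the directed distance from
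$u$ to $v$ in $B_P$, replaced with $m+1$ when it is larger or infinite. We claim
that $d(a_r,a_s)\geqslant s-r+1$ for $r<s$. Otherwise, cut a shortest path from
$a_r$ to $a_s$ at its elements on $P$. The changes of index along the pieces add
up to $s-r$, so some piece has length at most its change of index, and that
piece is a bypass. Now put
\[
f(v)=\min_{0\leqslant r\leqslant m}\Bigl(r+\frac rm+d(a_r,v)\Bigr).
\]
By the claim $f(a_s)=s+s/m$, so $S_f$ contains $P$. For $(u,v)\in B_P$ we have
$f(v)\leqslant f(u)+1$, so $S_f$ is disjoint from $B_P$.
\end{proof}

\section{The Primary Facets of the Semiorder Polytope}
\label{sec_facets}

\begin{exam}[The exception]\label{ex_excep}
For $n\geqslant6$, let
\begin{align*}
A^*&=\{(1,2),(2,3),(3,4),(4,1)\},\\
B^*&=\{(2,1),(3,2),(4,3),(1,4),(6,5)\}
\cup\{(5,i),(i,6) : 1\leqslant i\leqslant4\}.
\end{align*}
Inequality~\eqref{eq_main} is \textsl{exceptional} if some relabelling of the
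elements turns $A$, $B$ into $A^*$, $B^*$. These sets satisfy Conditions~C1 and
C2. Up to rotation the short paths are $(1,2,3)$ and $(1,2,3,4)$, with bypasses
$(1,4,3)$ and $(1,6,5,4)$. So the inequality is valid. Adding $(5,6)$ to $A^*$
preserves Condition~C1, creates no short path, and forces only pairs already in
$B^*$. By Theorem~\ref{theo_valid} and Lemma~\ref{lem_span}.3, an exceptional
inequality does not define a facet of $\pso$.
\end{exam}

\begin{theo}[\citealp{DR}, Theorem~12]\label{theo_main}
For disjoint, nonempty sets $A,B\subseteq A_n$, Inequality~\eqref{eq_main}
defines a facet of $\pso$ exactly when the following three statements hold:
\begin{enumerate}[\quad\rm (i)]
\item the inequality is not exceptional;
\item Conditions~C1, C2, C4 and C5 hold for $A$, $B$;
\item for each $b\in B$, one of them fails for $A$, $B\setminus\{b\}$.
\end{enumerate}
\end{theo}

Assume (ii) and (iii), and let $b$ be an unforced pair of $B$. Deleting $b$
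preserves Conditions~C1 and C2, so there is a short path all of whose bypasses
contain $b$. We call such a path a \textsl{witness} of $b$. By (ii), it has at
least one bypass. Two lemmas prepare the proof of the theorem.

\begin{lemm}\label{lem_witness}
Assume {\rm(ii)} and {\rm(iii)}, and let $P$ be a witness of an unforced pair
$(u,v)$ of $B$.
\begin{enumerate}[\quad\rm 1.]
\item Every inner element lies on $P$.
\item If $u$ is a tail, every bypass of $P$ starts with $(u,v)$, and
$u,u^+,u^{++}$ exist and are consecutive on $P$. Dually, if $v$ is a head, every
bypass of $P$ ends with $(u,v)$, and $v^{--},v^-,v$ exist and are consecutive on
$P$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $P=(a_0,\dots,a_m)$. If an inner element $z$ were off $P$, then by
\eqref{eq_forced} the path $(a_0,z,a_2)$ would consist of forced pairs. It would
be a bypass avoiding $(u,v)$.

Now let $u$ be a tail, and take a bypass from $a_r$ to $a_s$. If $u\neq a_r$,
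then $u$ is off $P$, so $(u,a_s)$ is forced by \eqref{eq_forced}. Following the
bypass up to $u$ and then using $(u,a_s)$ gives a bypass avoiding $(u,v)$.
Therefore $u=a_r$, and the rest follows from $s\geqslant r+2$.
\end{proof}

\begin{lemm}\label{lem_blocked}
Assume {\rm(i)--(iii)} and $|A|\geqslant2$. If $(p,q)$ is blocked, then for some
$k,l\notin\{p,q\}$,
\[
A=\{(q,k),(l,p)\}\qquad\text{or}\qquad A=\{(q,k),(k,l),(l,p)\}.
\]
\end{lemm}

\begin{proof}
Let $A'$ be the set of pairs of $A$ disjoint from $(p,q)$, and recall that
$A\setminus A'\subseteq\{(q,q^+),(p^-,p)\}$. In view of \eqref{eq_two} we may
assume $A'\neq\es$.

For $(k,l)\in A'$, the pair $(k,q)$ is in $B$, and it is unforced because $q$ is
not a head. Choose a witness $P_k$ of it. By Lemma~\ref{lem_witness}, $P_k$
contains $k,k^+,k^{++}$ and all inner elements, and
\begin{equation}\label{eq_start}
\text{every bypass of $P_k$ starts with $(k,q)$.}
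\end{equation}
A bypass ends at a head, so it does not end at $q$; hence $q$ is off $P_k$. Also
$l=k^+$ is inner, and dually, using $(p,l)$, so is $k$. As a single path in $A$
contains all inner elements, $A'$ lies in one component $K$ of $([n],A)$.

\smallskip

\emph{Suppose $K$ is a path $(a_0,\dots,a_m)$.} Its first and last pairs are not
in $A'$, since $a_0$ and $a_m$ are not inner. Hence $m\geqslant3$, $a_0=q$,
$a_m=p$ and $A=K$. Take $k=a_{m-2}$. The path $P_k$ contains the inner elements
and $k^{++}=p$, but not $q$, so it is $(a_1,\dots,a_m)$. Now $(a_1,q)\in B$ by
\eqref{eq_blocked}, and $(q,p)$ is forced. Thus $(a_1,q,p)$ is a bypass of
$P_k$, and \eqref{eq_start} gives $a_1=k$. So $m=3$, as required.

\smallskip

\emph{Suppose $K$ is a cycle.} Then $p$ and $q$ are off $K$, and
$(k,q),(p,k)\in B$ for every element $k$ of $K$. We have $(k,p)\notin B$, since
otherwise the bypass $(k,p,k^{++})$ would contradict \eqref{eq_start}. Dually
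$(q,k)\notin B$. These pairs are thus not forced, so $p$ is not a head and $q$
is not a tail. Hence $A=A'=K$.

Take a bypass of $P_k$. It starts with $(k,q)$ and cannot return from $q$
directly to $K$. So it has the form $(k,q,v,h)$, and $P_k$ is a path of length
$3$ from $k$ to $h$. As $P_k$ contains all inner elements, $K$ has length $4$.
Dually, a witness of $(p,h)$ is a path of length $3$ ending at $h$, so it is
$P_k$ again. Our bypass therefore ends with $(p,h)$, whence $v=p$ and
$(q,p)\in B$. Label $K$ by $1,2,3,4$ in cyclic order, and put $p=5$, $q=6$. Then
$A=A^*$ and, the reversed pairs of $K$ being forced, $B\supseteq B^*$. By (iii)
and Example~\ref{ex_excep} we get $B=B^*$, contrary to (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_main}]
Necessity. Statement (i) follows from Example~\ref{ex_excep}, (ii) from
Theorem~\ref{theo_valid}, and (iii) from that theorem and
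Lemma~\ref{lem_span}.3.

Sufficiency. The inequality is valid by Theorem~\ref{theo_valid}. If $|A|=1$,
the four conditions are vacuous and (iii) fails, so $|A|\geqslant2$. By
Lemmas~\ref{lem_span} and \ref{lem_easy}, it remains to show that two more types
of pairs are spanned.

\Type5 $(p,q)$ is blocked. Take $k$ and $l$ from Lemma~\ref{lem_blocked}, and
put
\[
f(l)=-3,\qquad f(p)=-1,\qquad f(q)=1,\qquad f(k)=3\ \text{ if }k\neq l,
\]
with $f=0$ elsewhere. The semiorder $S_f$ consists of $(p,q)$, all pairs
starting at the tail $l$ and, if $k\neq l$, all pairs ending at the head $k$.

Neither $l^{++}$ nor $k^{--}$ exists. By Lemma~\ref{lem_witness}.2, any pair of
$B$ starting at $l$ or ending at $k$ is therefore forced. All heads are among
$k,l,p$ and all tails among $q,k,l$, so by \eqref{eq_forced} the only such pair
is $(l,k)$ if $k\neq l$, and there is none if $k=l$. On the other hand,
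$S_f\cap A$ is $\{(l,p),(q,k)\}$ if $k\neq l$, and $\{(l,p)\}$ if $k=l$. In both
cases $S_f$ is tight, and its pairs other than $(p,q)$ are of
\texttt{Types~1--3}. So $(p,q)$ is spanned.

\Type6 $b$ is an unforced pair of $B$. Let $P$ be a witness of $b$.
Lemma~\ref{lem_bypass}, applied to $A$ and $B\setminus\{b\}$, gives a semiorder
$S$ that contains $P$ and is disjoint from $B_P\setminus\{b\}$. Its weight is at
least $2$ with respect to $A$, $B\setminus\{b\}$, and at most $1$ with respect
to $A$, $B$. So $S$ contains $b$ and is tight. Any other pair of $S\cap B$ lies
in $B\setminus B_P$ and is forced. Hence all pairs of $S$ other than $b$ are of
\texttt{Types~1--5}, and $b$ is spanned.
\end{proof}

Theorem~\ref{theo_main} leaves aside $B=\es$. In that case validity excludes
from $A$ both disjoint pairs and short paths. As a facet requires
$|A|\geqslant2$, the only candidates are $x_{(i,j)}+x_{(j,i)}\leqslant1$. They
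are valid and have no blocked pair, so they define facets by
Lemma~\ref{lem_easy}. This completes the classification of the primary
facet-defining inequalities of $\pso$.

\end{document}
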